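\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{ex}[subsection]{Example}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{\underline{dim}}

\title[Base Loci on Quiver Moduli]{Base Loci on Quiver Moduli\\ Have Codimension at Least Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the base locus of the determinantal line bundle on any
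moduli space of representations of an acyclic quiver has codimension
at least six, and that this bound is attained. In particular, the
bundle is globally generated whenever the moduli space has dimension
at most five or the bundle has at most five independent sections. We
deduce the King-Tollu-Toumazet numerator conjecture for all
Littlewood-Richardson coefficients which are at most five.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{s.introduction}

In \cite{Sc2}, Schofield gave a formula for the dimension of
$\Ext(V,W)$, where $V$ and $W$ are general representations of a
quiver. Derksen and Weyman \cite{De-We1} used it to prove a saturation
theorem for semi-invariants. In geometric terms, their theorem says
that the determinantal line bundle $L$ on a nonempty quiver moduli
space always has a nonzero section. Schofield's formula can fail when
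$W$ is special, and correspondingly $L$ can have base points.
Crawley-Boevey \cite{CB1} showed that the formula holds asymptotically
for every $W$, and effective bounds for the global generation of
powers of $L$ were found by Derksen and Makam \cite{De-Ma} and by
Belmans, Damiolini, Franzen, Hoskins, Makarova, and Tajakka
\cite{BDFHMT}. These results leave open how large the base locus of
$L$ itself can be, and in which dimension base points first appear.

We answer both questions. We show that Schofield's formula holds for
all $W$ outside a set of codimension at least six, for every acyclic
quiver and every pair of dimension vectors. Consequently the base
locus of $L$ has codimension at least six, and $L$ is globally
generated if the moduli space has dimension at most five or if
$h^0(L)\leq 5$. An elementary example shows that all of these bounds
are sharp. To our knowledge, the best previous result of this kind
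was for $h^0(L)\leq 2$. There the statement is the quiver version of
Fulton's conjecture \cite{De-We3} and of a conjecture of King, Tollu,
and Toumazet, the latter proved by Sherman \cite{Sh2}.

King, Tollu, and Toumazet \cite{KTT} also conjectured that the
generating function of the stretched Littlewood-Richardson
coefficients $c_{t\lambda,t\mu}^{t\nu}$ has a numerator with
nonnegative coefficients. Our theorem implies this whenever
$c_{\lambda,\mu}^{\nu}\leq 5$, with no restriction on the partitions.
The same example shows that five cannot be replaced by six.

In our proof, a failure of Schofield's formula produces a family of
Higgs fields, of dimension at least two, on a general representation.
A theorem of Crawley-Boevey \cite{CB2} forces these Higgs fields to
have four independent invariants. We convert the invariants into four
quadrics containing a projective variety of dimension at least two,
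which lies in the projectivized conormal space of the set where the
formula fails. By Castelnuovo's bound, such a variety cannot lie in
$\bP^4$.

\section{Statement of Results}\label{s.results}

We work over $\bC$. Let $Q$ be a finite quiver without oriented
cycles, with vertex set $Q_0$ and arrow set $Q_1$. An arrow $a$ has
tail $ta$ and head $ha$. For a dimension vector $\alpha\in\bN^{Q_0}$,
define $|\alpha|=\sum_i\alpha_i$ and
\[
R_\alpha=\bigoplus_{a\in Q_1}\Hom(\bC^{\alpha_{ta}},\bC^{\alpha_{ha}}),
\qquad G_\alpha=\prod_{i\in Q_0}GL_{\alpha_i}.
\]
The \textbf{Euler form} is
$\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_a\alpha_{ta}\beta_{ha}$.
For $V\in R_\alpha$ and $W\in R_\beta$,
\begin{equation}\label{e.euler}
\dim\Hom(V,W)-\dim\Ext(V,W)=\langle\alpha,\beta\rangle.
\end{equation}
By convention, the empty set has infinite codimension.

\subsection{Defining the Exceptional Set $Z(\alpha,\beta)$}

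For a representation $W$, denote by $\hom(\alpha,W)$ and
$\ext(\alpha,W)$ the minimal dimensions of $\Hom(V,W)$ and
$\Ext(V,W)$, $V\in R_\alpha$. Both minima are attained on the same
dense open subset of $R_\alpha$, which we denote by $U_W$. Define
\[
\ext_0(\alpha,W)=\max_{W''}\,\bigl(-\langle\alpha,\dv W''\rangle\bigr),
\]
where $W''$ runs over all quotient representations of $W$, including
$0$ and $W$. The map $\Ext(V,W)\to\Ext(V,W'')$ is surjective, so
(\ref{e.euler}) gives $\ext(\alpha,W)\geq\ext_0(\alpha,W)$.

\begin{defn}
The \textbf{exceptional set} of the pair $(\alpha,\beta)$ is
\[
Z(\alpha,\beta)=\{W\in R_\beta\mid \ext(\alpha,W)>\ext_0(\alpha,W)\}.
\]
\end{defn}

\noindent Both sides of the inequality are upper semicontinuous in
$W$, and thus $Z(\alpha,\beta)$ is constructible.

\begin{ex}\label{ex.skew}
Let $Q$ consist of three arrows from vertex $1$ to vertex $2$, and let
$\alpha=(1,2)$, so that $\langle\alpha,\gamma\rangle=\gamma_1-\gamma_2$.
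Let $\beta=(3,3)$, and let $W$ be given by a basis $A_1,A_2,A_3$ of
the skew-symmetric $3\times3$ matrices. Every subrepresentation of $W$
has $\gamma_1\leq\gamma_2$; hence $\ext_0(\alpha,W)=0$. A general
$V\in R_\alpha$ consists of three vectors in $\bC^2$ satisfying one
linear relation, with coefficients $x_1,x_2,x_3$ say, and
$\Hom(V,W)\cong\ker(x_1A_1+x_2A_2+x_3A_3)$. Therefore
$\ext(\alpha,W)=1$, and $W\in Z(\alpha,\beta)$.
\end{ex}

\subsection{Bounding the Codimension of $Z(\alpha,\beta)$}

Schofield's formula \cite[Theorem 5.4]{Sc2} is the statement that
$Z(\alpha,\beta)$ has codimension at least one in $R_\beta$. Our main
theorem replaces one by six.

\begin{thm}\label{t.main}
For all dimension vectors $\alpha$ and $\beta$, the set
$Z(\alpha,\beta)$ has codimension at least $6$ in $R_\beta$.
\end{thm}

\noindent The set $Z(\alpha,\beta)$ is $G_\beta$-stable, and the orbit
of $W$ has codimension $\dim\Ext(W,W)$. This gives a criterion for
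individual representations.

\begin{cor}\label{c.orbit}
If $\dim\Ext(W,W)\leq5$, then $\ext(\alpha,W)=\ext_0(\alpha,W)$ for
every $\alpha$.
\end{cor}

\subsection{Base Loci of Determinantal Line Bundles}

Let $\theta(\gamma)=\sum_i\theta_i\gamma_i$ be a linear form with
integer coefficients such that $\theta(\beta)=0$. A representation
$W\in R_\beta$ is \textbf{semistable} if $\theta(\dv W')\leq0$ for all
subrepresentations $W'$, and \textbf{stable} if the inequality is
strict for $0\neq W'\neq W$. Denote by $\SI(\beta)_\theta$ the space
of polynomials $f$ on $R_\beta$ such that
$f(gW)=\prod_i\det(g_i)^{-\theta_i}f(W)$ for all $g\in G_\beta$.
Define
\[
A=\bigoplus_{t\geq0}\SI(\beta)_{t\theta},\qquad M=\Proj A.
\]
By King \cite{Ki}, the \textbf{moduli space} $M$ is a good quotient of
the open set $R_\beta^{ss}$ of semistable representations. We assume
that it is nonempty. Then $M$ is an irreducible projective variety,
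and it carries an ample line bundle $L$, the \textbf{determinantal
line bundle}, such that $H^0(M,L^{t})=\SI(\beta)_{t\theta}$ (see
\cite[Proposition 3.1]{Sh2} and \cite[Theorem A]{BDFHMT}). We do not
assume that $M$ is smooth or that stable representations exist.

\begin{thm}\label{t.base}
The base locus of $L$ has codimension at least $6$ in $M$. In
particular, $L$ is globally generated if $\dim M\leq5$ or if
$\dim\SI(\beta)_\theta\leq5$.
\end{thm}

\subsection{Stretched Littlewood-Richardson Coefficients}

Let $d=\dim M$, and define the power series $G(w)$ by
\begin{equation}\label{e.numerator}
\sum_{t\geq0}\dim\SI(\beta)_{t\theta}\,w^t=\frac{G(w)}{(1-w)^{d+1}}.
\end{equation}

\begin{cor}\label{c.hilbert}
Suppose that $d\leq5$ or that $\dim\SI(\beta)_\theta\leq5$. Then $A$
is a free module of finite rank over a polynomial ring generated by
$d+1$ elements of degree one. Consequently $G(w)$ is a polynomial with
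nonnegative integer coefficients.
\end{cor}

Let $\lambda,\mu,\nu$ be partitions whose Littlewood-Richardson
coefficient $c_{\lambda,\mu}^{\nu}$ is nonzero. Derksen and Weyman
\cite{De-We1}, \cite{De-We2} showed that
$P(t)=c_{t\lambda,t\mu}^{t\nu}$ is a polynomial in $t$, and that
$P(t)=\dim\SI(\beta)_{t\theta}$ for a triple flag quiver and suitable
$\beta$ and $\theta$. In this case $d=\deg P$. Thus Corollary
\ref{c.hilbert} yields the following cases of the conjecture of King,
Tollu, and Toumazet.

\begin{cor}\label{c.ktt}
Suppose that $c_{\lambda,\mu}^{\nu}\leq5$ or that $d=\deg P\leq5$.
Then
\[
(1-w)^{d+1}\sum_{t\geq0}c_{t\lambda,t\mu}^{t\nu}\,w^t
\]
is a polynomial with nonnegative integer coefficients.
\end{cor}

\subsection{Sharpness}

One moduli space shows that the constants in Theorems \ref{t.main} and
\ref{t.base} and in Corollaries \ref{c.hilbert} and \ref{c.ktt} are
optimal. It is the classical space of five planes in $\bP^4$, and we
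claim no novelty for the example itself.

\begin{prop}\label{p.sharp}
Let $Q$ have vertices $0,1,\ldots,5$ and one arrow $i\to0$ for each
$i\geq1$. Let $\alpha=(2;1,1,1,1,1)$, $\beta=(5;3,3,3,3,3)$, and
$\theta=\langle\alpha,\cdot\,\rangle$. Then

\noindent (i) $\dim M=6$ and $\dim\SI(\beta)_\theta=6$.

\noindent (ii) $L$ has a base point, and $Z(\alpha,\beta)$ has
codimension exactly $6$.

\noindent (iii) $\dim\SI(\beta)_{t\theta}=c_{t\lambda,t\mu}^{t\nu}$
for all $t\geq0$, where
\[
\lambda=(4,4,3,3,2,2,1,1),\quad \mu=(2,2,2,2,2),\quad
\nu=(5,5,4,4,3,3,2,2,1,1),
\]
and the coefficient of $w$ in $G(w)$ is $-1$.
\end{prop}

\subsection{Relation to Earlier Results}

Let $c=\dim\SI(\beta)_\theta$. If $L$ is globally generated, then
$\dim M\leq c-1$. Thus the exclusion of $c=0$ in Theorem \ref{t.base}
is the saturation theorem, due to Knutson and Tao \cite{Kn-Ta} for
Littlewood-Richardson coefficients and to Derksen and Weyman
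\cite{De-We1} for quivers. The case $c=1$ is Fulton's conjecture,
proved by Knutson, Tao, and Woodward \cite{KTW}, geometrically by
Belkale \cite{Be}, and for quivers in \cite{De-We3}. The case $c=2$
corresponds to the theorems of Ikenmeyer \cite{Ik} and Sherman
\cite{Sh1}, \cite{Sh2}.

Sherman's proof is the closest to ours. It also runs an induction of
Schofield's type on a component of the base locus. For this purpose it
parametrizes the component explicitly by pairs of homomorphisms, using
the hypothesis that there are only two sections. Our argument uses
only the codimension of the component. It gives the same bound for
every power of $L$, and so it complements the bounds of \cite{De-Ma}
and \cite{BDFHMT} for large powers. Other conjectures of \cite{KTT}
have recently been treated for Kostka numbers by Garber, Pak, and
Slonim \cite{GPS}, and for partitions with at most five parts by
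Ferudun \cite{Fe}.

Section \ref{s.extensions} sets up the dual of $\Ext$ and its two
products with $\Hom$. Section \ref{s.schofield} derives Theorems
\ref{t.main} and \ref{t.base} and Corollary \ref{c.hilbert} from one
key statement, Lemma \ref{l.key}. Section \ref{s.traces} contains the
estimate on invariants of Higgs fields on which this lemma rests, and
the lemma is proved in Section \ref{s.proof_key}. Proposition
\ref{p.sharp} is proved in Section \ref{s.five}.

\section{Extensions and Higgs Fields}\label{s.extensions}

For representations $V$ and $W$, the spaces $\Hom(V,W)$ and
$\Ext(V,W)$ are the kernel and cokernel of
\[
d_{V,W}:\bigoplus_{i\in Q_0}\Hom(V_i,W_i)\to
\bigoplus_{a\in Q_1}\Hom(V_{ta},W_{ha}),\qquad
(f_i)\mapsto(f_{ha}V_a-W_af_{ta}).
\]
We identify the dual of the target with the space of tuples $\psi$ of
linear maps $\psi_a:W_{ha}\to V_{ta}$, by means of the pairing
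\[
(\psi,x)=\sum_{a\in Q_1}\tr(\psi_ax_a).
\]
Define $E(V,W)=\Ext(V,W)^*$ to be the annihilator of the image of
$d_{V,W}$. Explicitly, $\psi\in E(V,W)$ if and only if
\begin{equation}\label{e.E}
\sum_{ha=i}V_a\psi_a=\sum_{ta=i}\psi_aW_a\qquad\text{for all }i\in Q_0.
\end{equation}
A \textbf{Higgs field} on $V\in R_\alpha$ is an element of
$E(V,V)\subset R_\alpha^*$.

Let $\psi\in E(V,W)$, $\phi\in\Hom(V,W)$, and $\phi'\in\Hom(V',W)$.
By (\ref{e.E}), we have two products
\[
\psi\phi':=(\psi_a\phi'_{ha})_{a\in Q_1}\in E(V,V'),\qquad
\phi\psi:=(\phi_{ta}\psi_a)_{a\in Q_1}\in E(W,W).
\]
For a path $u$ of $Q$, possibly trivial, denote by $W_u$ the composite
of the maps of $W$ along $u$. If $u$ runs from $j$ to $ha$, then
\begin{equation}\label{e.slide}
\psi_a\,W_u\,\phi'_j=(\psi\phi')_a\,V'_u.
\end{equation}
If $S\subset W$ is a subrepresentation, then (\ref{e.E}) also shows
that
\begin{equation}\label{e.quotient}
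E(V,W/S)=\{\psi\in E(V,W)\mid \psi_a(S_{ha})=0\text{ for all }a\}.
\end{equation}

For the remainder of the proof of Theorem \ref{t.main}, fix $\alpha$.
Over $U_W$ the map $d_{V,W}$ has constant rank, so the spaces
$\Hom(V,W)$ and $E(V,W)$ form vector bundles on $U_W$. Define
\[
H_W=\mathrm{Span}\{\phi\psi\mid V\in U_W,\ \phi\in\Hom(V,W),\
\psi\in E(V,W)\}\subset E(W,W).
\]

\section{Generalization of Schofield's Proof}\label{s.schofield}

As in Schofield \cite{Sc2}, we argue by induction, replacing $W$ by
the cokernel of a homomorphism $V\to W$. The difficulty is that this
cokernel depends on $V$. The following two lemmas allow us to test it
against a second, independent, general representation. The first is
the usual tangent space computation for a degeneracy locus.

\begin{lem}\label{l.conormal}
Let $B\subset R_\beta$ be a smooth irreducible locally closed
subvariety on which $\hom(\alpha,W)$ is constant. Then
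$\dim H_W\leq\codim B$ for every $W\in B$.
\end{lem}

\begin{proof}
Let $h$ be the constant value, and fix $W\in B$ and $V\in U_W$. We
have $\dim\Hom(V,W')\geq h$ for all $W'\in B$, with equality at $W$.
Thus the spaces $\Hom(V,W')$ form a vector bundle on a neighborhood of
$W$ in $B$. Extend $\phi\in\Hom(V,W)$ to a local section, and let
$\dot\phi$ be its derivative along a tangent vector $\zeta\in T_WB$.
Differentiating the equation $d_{V,W'}(\phi)=0$ gives
$d_{V,W}(\dot\phi)=(\zeta_a\phi_{ta})_a$. Hence for $\psi\in E(V,W)$,
\[
0=\sum_a\tr(\psi_a\zeta_a\phi_{ta})=(\phi\psi,\zeta).
\]
Therefore $H_W$ annihilates $T_WB$.
\end{proof}

\begin{lem}\label{l.key}
Let $W$ be a representation such that $\dim H_W\leq5$. Then
$\psi\phi'=0$ for all $V,V'\in U_W$, $\psi\in E(V,W)$, and
$\phi'\in\Hom(V',W)$.
\end{lem}

\noindent We postpone the proof of Lemma \ref{l.key} to Section
\ref{s.proof_key}.

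\begin{proof}[Proof of Theorem \ref{t.main}]
We use induction on $|\beta|$. Suppose that $Z(\alpha,\beta)$ has
codimension at most $5$. Being constructible, it contains a smooth
irreducible locally closed subvariety $B$ of codimension $s\leq5$ on
which $\hom(\alpha,W)$ has a constant value $h$. If $h=0$, then
$\ext(\alpha,W)=-\langle\alpha,\beta\rangle\leq\ext_0(\alpha,W)$ for
$W\in B$, a contradiction. This covers the case $\beta=0$. Assume
then that $h>0$.

Choose $W^0\in B$, $V^0\in U_{W^0}$, and a nonzero
$\phi\in\Hom(V^0,W^0)$. From now on we regard $\phi$ as a fixed tuple
of linear maps. Let $S$ be the tuple of their images, and let
$\eta=\beta-\dv S$, so that $|\eta|<|\beta|$. Consider the linear
space
\[
Y=\{(V,W)\in R_\alpha\times R_\beta\mid \phi\in\Hom(V,W)\}.
\]
For $(V,W)\in Y$, the tuple $S$ is a subrepresentation of $W$. After
choosing bases of the spaces $\bC^{\beta_i}/S_i$, we obtain a linear
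map
\[
q:Y\to R_\eta,\qquad (V,W)\mapsto W/S.
\]
It is surjective: take $V$ to have all maps zero, and $W$ to be the
direct sum of $S$, with all maps zero, and a given element of
$R_\eta$.

Let $Y_B=\{(V,W)\in Y\mid W\in B\}$. Since $B$ is locally defined by
$s$ equations, every component of $Y_B$ has codimension at most $s$ in
$Y$. The subset $Y_B^\circ\subset Y_B$ on which $\dim\Hom(V,W)=h$ is
open, and it contains $(V^0,W^0)$. Thus $Y_B^\circ$ has codimension at
most $s$ in $Y$.

We claim that $q(Y_B^\circ)\subset Z(\alpha,\eta)$. Let
$(V,W)\in Y_B^\circ$, so that $V\in U_W$. By Lemmas \ref{l.conormal}
and \ref{l.key}, $\psi\phi=0$ for all $V'\in U_W$ and all
$\psi\in E(V',W)$. By (\ref{e.quotient}), $E(V',W/S)=E(V',W)$ for all
$V'\in U_W$. Since every quotient of $W/S$ is a quotient of $W$,
\[
\ext(\alpha,W/S)=\ext(\alpha,W)>\ext_0(\alpha,W)\geq\ext_0(\alpha,W/S).
\]
This proves the claim. Because $q$ is a surjective linear map,
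$Z(\alpha,\eta)$ has codimension at most $s\leq5$ in $R_\eta$,
contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.base}]
Deleting the vertices at which $\beta$ vanishes does not change $M$ or
$L$, so we may assume that all $\beta_i>0$. Since a semistable
representation exists, $\theta=\langle\alpha,\cdot\,\rangle$ for a
dimension vector $\alpha$ \cite[Section 2.3]{BDFHMT}. For
$V\in R_\alpha$, the matrix of $d_{V,W}$ is square, and
$W\mapsto\det d_{V,W}$ belongs to $\SI(\beta)_\theta$ \cite{Sc1}.

Let $\rho:R_\beta^{ss}\to M$ be the quotient map, and let $X\subset M$
be the base locus of $L$. If $W\in\rho^{-1}(X)$, then
$\det d_{V,W}=0$ for all $V$, and so $\ext(\alpha,W)>0$. On the other
hand, $\ext_0(\alpha,W)=0$ by semistability. Thus
\begin{equation}\label{e.base_in_Z}
\rho^{-1}(X)\subset Z(\alpha,\beta).
\end{equation}
The map $\rho$ is a surjective morphism of irreducible varieties, so
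each of its fibers has dimension at least $\dim R_\beta-\dim M$.
Therefore
\begin{equation}\label{e.codims}
\codim X\geq\codim\rho^{-1}(X)\geq\codim Z(\alpha,\beta)\geq6.
\end{equation}
If $X$ is nonempty, then $\codim X\leq\dim M$, and by Krull's theorem
also $\codim X\leq\dim\SI(\beta)_\theta$. The second assertion
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.hilbert}]
The ring $A$ is the ring of invariants of the reductive group
$G_\beta$ on the vector space $R_\beta\oplus\bC$, where $G_\beta$ acts
on $\bC$ by the character $\prod_i\det(g_i)^{\theta_i}$. Hence $A$ is
Cohen-Macaulay, by the Hochster-Roberts theorem \cite{Ho-Ro}. It has
Krull dimension $d+1$, and $A_0=\bC$ because $Q$ is acyclic. By
Theorem \ref{t.base}, $d+1$ general sections $f_0,\ldots,f_d$ of $L$
have no common zero on $M$. They form a homogeneous system of
parameters of degree one, and so $A$ is free of finite rank over
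$\bC[f_0,\ldots,f_d]$. Thus $G(w)$ is the Hilbert series of the finite
dimensional algebra $A/(f_0,\ldots,f_d)$.
\end{proof}

\section{Traces of Higgs Fields}\label{s.traces}

Drinfeld and Laumon showed that a general vector bundle on a curve has
no nonzero nilpotent Higgs field (see \cite{La}). In this section we
obtain a quantitative statement of the same kind for quivers. It is a
consequence of dimension bounds of Crawley-Boevey, which we first
recall.

Define
\[
\Lambda=\{(V,\omega)\in R_\alpha\times R_\alpha^*\mid\omega\in E(V,V)\}.
\]
A pair $(V,\omega)$ is a representation of the double quiver
$\overline Q$, in which $\omega_a$ is assigned to the reversed arrow
$a^*$. By (\ref{e.E}), $\Lambda$ is the zero fiber of the moment map;
equivalently, it is the variety of $\alpha$-dimensional modules over
the preprojective algebra. The points of the affine quotient
$\pi:\Lambda\to N=\Lambda/\!\!/G_\alpha$ correspond to semisimple
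modules. Such a module has \textbf{representation type}
$(k_1,\gamma^1;\ldots;k_l,\gamma^l)$ if its distinct simple summands
have dimension vectors $\gamma^j$ and multiplicities $k_j$. The points
of a given type form a stratum of $N$, and there are finitely many
strata, all locally closed.

\begin{thm}[{\cite[Theorem 6.3 and Corollary 6.4]{CB2}}]\label{t.cb}
Let $N'\subset N$ be the stratum of type
$(k_1,\gamma^1;\ldots;k_l,\gamma^l)$, and let
$n=\sum_j\bigl(1-\langle\gamma^j,\gamma^j\rangle\bigr)$. Then

\noindent (i) $\dim\pi^{-1}(x)\leq\dim R_\alpha-n$ for all $x\in N'$.

\noindent (ii) $\dim\pi^{-1}(N')\leq\dim R_\alpha+n$.
\end{thm}

\noindent In \cite{CB2}, the number $\dim R_\alpha$ appears as
$\alpha\cdot\alpha-1+p(\alpha)$, where
$p(\alpha)=1-\langle\alpha,\alpha\rangle$.

Since $Q$ is acyclic, every nontrivial oriented cycle of $\overline Q$
can be written, up to rotation, as $p=a_1^*u_1a_2^*u_2\cdots a_m^*u_m$
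with $m\geq1$. Here $u_j$ is a path of $Q$ from $ta_{j+1}$ to $ha_j$,
possibly trivial, and indices are read modulo $m$. We call $m$ the
\textbf{degree} of $p$. For a Higgs field $\omega$ on a representation
$V$ of any dimension vector, define
\[
\tau_p(V,\omega)=\tr\bigl(\omega_{a_1}V_{u_1}\omega_{a_2}V_{u_2}\cdots
\omega_{a_m}V_{u_m}\bigr).
\]
By Le Bruyn and Procesi \cite{LB-Pr}, the functions $\tau_p$ generate
the coordinate ring of $N$.

\begin{lem}\label{l.traces}
Let $C\subset\Lambda$ be an irreducible closed subvariety such that
$\dim C\geq\dim R_\alpha+r$, where $r\geq1$. Then there are cycles
$p_1,\ldots,p_{2r}$ of even degree such that
$\tau_{p_1},\ldots,\tau_{p_{2r}}$ are algebraically independent on
$C$.
\end{lem}

\begin{proof}
A dense open subset of $C$ maps into a single stratum $N'$. By Theorem
\ref{t.cb}(ii), the number $n$ of this stratum satisfies $n\geq r$. By
Theorem \ref{t.cb}(i),
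\[
\dim\overline{\pi(C)}\geq\dim C-(\dim R_\alpha-n)\geq r+n\geq2r.
\]
Thus the algebra of functions on $C$ generated by all $\tau_p$ has
transcendence degree at least $2r$.

For any cycle $p$, the characteristic polynomial of the operator
corresponding to $p^2$ has coefficients which are polynomials in
$\tau_{p^2},\tau_{p^4},\ldots$. The function $\tau_p$ is a sum of
square roots of the roots of this polynomial. Hence $\tau_p$ is
algebraic over the subalgebra generated by the traces of cycles of
even degree. This subalgebra therefore also has transcendence degree
at least $2r$, and so $2r$ of its generators are algebraically
independent.
\end{proof}

\section{Proof of Lemma \ref{l.key}}\label{s.proof_key}

Let $W$ be a representation for which the conclusion of Lemma
\ref{l.key} fails. We must show that $\dim H_W\geq6$.

Let $U\subset U_W$ be a nonempty affine open set. The quadruples
$(V,V',\psi,\phi')$ of the lemma form a vector bundle over
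$U_W\times U_W$, which is irreducible. So there is such a quadruple
with $V,V'\in U$ and $\psi\phi'\neq0$. Extending $\psi$ and $\phi'$
over $U$, we obtain regular sections $\psi(V)\in E(V,W)$ and
$\phi(V)\in\Hom(V,W)$ such that the regular map
\[
F:U\times U\to R_\alpha^*,\qquad F(V,V')=\psi(V)\phi(V')\in E(V,V'),
\]
is not identically zero. Define also
\[
\Phi:U\to H_W,\qquad\Phi(V)=\phi(V)\psi(V).
\]

\subsection{The Leading Term of $F$ Along the Diagonal}

The map $(V,\xi,t)\mapsto F(V,V+t\xi)$ is regular on an open subset of
$U\times R_\alpha\times\bC$ containing the hyperplane $t=0$, and it is
not identically zero. Let $k\geq0$ be its order of vanishing along
$t=0$. Write $F(V,V+t\xi)=t^k\widetilde F(V,\xi,t)$, and define
$b(V,\xi)=\widetilde F(V,\xi,0)$. Then
$b:U\times R_\alpha\to R_\alpha^*$ is regular, is not identically
zero, and is homogeneous of degree $k$ in $\xi$. Since
$F(V+t\xi,V)=(-t)^k\widetilde F(V+t\xi,\xi,-t)$, we have
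\begin{equation}\label{e.leading}
\begin{split}
F(V,V+t\xi)&=t^k\,b(V,\xi)+O(t^{k+1}),\\
F(V+t\xi,V)&=(-t)^k\,b(V,\xi)+O(t^{k+1}).
\end{split}
\end{equation}

\begin{lem}\label{l.b}
The map $b$ has the following properties.

\noindent (i) $b(V,\xi)$ is a Higgs field on $V$.

\noindent (ii) $(b(V,\xi),\xi)=0$.

\noindent (iii) $k\geq1$; that is, $F(V,V)=0$ for all $V\in U$.

\noindent (iv) There are cycles $p_1,\ldots,p_4$ of even degree such
that the four functions $\tau_{p_j}(V,b(V,\xi))$ are algebraically
independent on $U\times R_\alpha$.
\end{lem}

\begin{proof}
(i) Write equation (\ref{e.E}) for $F(V,V+t\xi)\in E(V,V+t\xi)$,
divide by $t^k$, and let $t\to0$.

\noindent (ii) The tuple of identity maps satisfies
$d_{V,V'}(\mathrm{id})=V-V'$. Since $F(V,V')$ annihilates the image of
$d_{V,V'}$, we have $(F(V,V+t\xi),t\xi)=0$. Divide by $t^{k+1}$ and
let $t\to0$.

\noindent (iii) If $k=0$, then $b(V,\xi)$ does not depend on $\xi$,
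and (ii) forces $b=0$.

\noindent (iv) For general $V\in U$, the map $\xi\mapsto b(V,\xi)$ is
nonzero and homogeneous of positive degree. The closure of its image
is therefore a nonzero irreducible cone. If this cone were a line,
then $b(V,\xi)=f(\xi)\omega$ with $f$ a nonzero polynomial and
$\omega\neq0$. By (ii), the product $f(\xi)\cdot(\omega,\xi)$ of two
nonzero polynomials would vanish identically. Thus the cone has
dimension at least $2$.

Let $C$ be the closure of the set of all pairs $(V,b(V,\xi))$. It is
irreducible, it lies in $\Lambda$ by (i), and we have just shown that
$\dim C\geq\dim R_\alpha+2$. Now apply Lemma \ref{l.traces} with
$r=2$.
\end{proof}

\subsection{Transferring the Traces to $W$}

Let $\Sigma\subset H_W$ be the closure of
$\{s\Phi(V)\mid s\in\bC,\ V\in U\}$. It is an irreducible cone. Denote
its linear span by $H$. With $p_1,\ldots,p_4$ as in Lemma
\ref{l.b}(iv), define the polynomial map
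\[
T:H\to\bC^4,\qquad T(x)=\bigl(\tau_{p_1}(W,x),\ldots,\tau_{p_4}(W,x)\bigr).
\]

\begin{lem}\label{l.secant}
The map $\Sigma\times\Sigma\to\bC^4$, $(x,y)\mapsto T(x+y)$, is
dominant. It is invariant under $(x,y)\mapsto(sx,s^{-1}y)$ for all
$s\in\bC^*$.
\end{lem}

\begin{proof}
Let $p=a_1^*u_1\cdots a_{2m}^*u_{2m}$ be a cycle of degree $2m$, let
$V,V'\in U$, and let $s,s'\in\bC$. Expand
$\tau_p(W,s\Phi(V)+s'\Phi(V'))$ multilinearly. A term of the expansion
is obtained by choosing, for each $j$ modulo $2m$, a representation
$V^j$ to be $V$ or $V'$. Apart from its scalar factor, this term is
\[
\tr\prod_{j=1}^{2m}\phi(V^j)_{ta_j}\,\psi(V^j)_{a_j}\,W_{u_j}
=\tr\prod_{j=1}^{2m}F(V^j,V^{j+1})_{a_j}\,V^{j+1}_{u_j},
\]
by the cyclicity of the trace and (\ref{e.slide}). By Lemma
\ref{l.b}(iii), the term vanishes unless the choices alternate.
Writing $F=F(V,V')$ and $F'=F(V',V)$, we obtain
\begin{equation}\label{e.alternating}
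\begin{split}
\tau_p(W,s\Phi(V)+s'\Phi(V'))=(ss')^m\Bigl(
&\tr\bigl(F_{a_1}V'_{u_1}F'_{a_2}V_{u_2}\cdots F'_{a_{2m}}V_{u_{2m}}\bigr)\\
{}+{}&\tr\bigl(F'_{a_1}V_{u_1}F_{a_2}V'_{u_2}\cdots F_{a_{2m}}V'_{u_{2m}}\bigr)\Bigr).
\end{split}
\end{equation}
The right side depends on $s$ and $s'$ only through $ss'$. This proves
the invariance on a dense subset of $\Sigma\times\Sigma$, and hence
everywhere.

Now set $V'=V+t\xi$, $s=t^{-k}$, and $s'=(-t)^{-k}$. Each of the two
traces in (\ref{e.alternating}) contains $m$ factors $F$ and $m$
factors $F'$. Thus by (\ref{e.leading}),
\[
\lim_{t\to0}\tau_p\bigl(W,\;t^{-k}\Phi(V)+(-t)^{-k}\Phi(V+t\xi)\bigr)
=2\,\tau_p(V,b(V,\xi)).
\]
Consequently the closure of the image of $\Sigma\times\Sigma$ contains
the point
\[
\bigl(2\tau_{p_1}(V,b(V,\xi)),\ldots,2\tau_{p_4}(V,b(V,\xi))\bigr)
\]
for every $(V,\xi)\in U\times R_\alpha$. By Lemma \ref{l.b}(iv), these
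points are Zariski dense in $\bC^4$.
\end{proof}

\subsection{Counting Quadrics}

The last ingredient is a classical bound of Castelnuovo, whose short
proof we include.

\begin{lem}\label{l.castelnuovo}
Let $X$ be an irreducible subvariety of a projective space, of
positive dimension and codimension $e$, which lies in no hyperplane.
Then the quadratic forms vanishing on $X$ form a space of dimension at
most $\binom{e+1}{2}$.
\end{lem}

\begin{proof}
No nonzero quadratic form vanishing on $X$ is a product of linear
forms. Hence restriction to a hyperplane is injective on such forms. A
general hyperplane section of $X$ spans the hyperplane, and is
irreducible if $\dim X\geq2$ \cite[Proposition 18.10]{Ha}. Repeating
this, we embed the space in question into the space of quadratic forms
on $\bP^e$ vanishing at $e+1$ linearly independent points. The latter
has dimension $\binom{e+1}{2}$.
\end{proof}

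\begin{proof}[Proof of Lemma \ref{l.key}]
By Lemma \ref{l.secant}, the map $\Sigma\times\Sigma\to\bC^4$ is
dominant, and its general fiber has positive dimension. Thus
$2\dim\Sigma-1\geq4$, and so
\begin{equation}\label{e.dim}
\dim\Sigma\geq3.
\end{equation}

Let $I$ be the space of quadratic forms on $H$ which vanish on
$\Sigma$. Let $a$ and $a'$ be arrows, and let $u$ be a path from $ta'$
to $ha$. By (\ref{e.slide}) and Lemma \ref{l.b}(iii),
\[
\Phi(V)_a\,W_u\,\Phi(V)_{a'}
=\phi(V)_{ta}\,F(V,V)_a\,V_u\,\psi(V)_{a'}=0.
\]
Therefore the entries of the matrix $x_aW_ux_{a'}$, viewed as
functions of $x\in H$, belong to $I$. For a cycle $p$ of degree $2m$,
\[
\tau_p(W,x)=\tr\prod_{j=1}^{m}
\bigl(x_{a_{2j-1}}W_{u_{2j-1}}x_{a_{2j}}\bigr)W_{u_{2j}},
\]
which is a polynomial in these entries. So the four components of $T$
lie in the algebra generated by $I$. They are algebraically
independent by Lemma \ref{l.secant}; hence $\dim I\geq4$.

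Let $e=\dim H-\dim\Sigma$. Applying Lemma \ref{l.castelnuovo} to the
projectivization of $\Sigma$ in $\bP(H)$, we find that
$\binom{e+1}{2}\geq4$, and thus $e\geq3$. Together with (\ref{e.dim}),
this gives
\[
\dim H_W\geq\dim H=\dim\Sigma+e\geq6.\qedhere
\]
\end{proof}

\section{Five Planes in $\bP^4$}\label{s.five}

In this section $Q$, $\alpha$, $\beta$, and $\theta$ are as in
Proposition \ref{p.sharp}. Thus
$\theta(\gamma)=\gamma_1+\cdots+\gamma_5-3\gamma_0$, and a general
element of $R_\beta$ is given by five general $3$-dimensional
subspaces $P_1,\ldots,P_5$ of $\bC^5$.

\begin{proof}[Proof of Proposition \ref{p.sharp}]
(i) We first check that a general element of $R_\beta$ is stable. Let
$D\subset\bC^5$ be a subspace of dimension $u\in\{1,2,3,4\}$, and let
$j_i=\dim(D\cap P_i)\geq\max(0,u-2)$. We must show that
$\sum_ij_i<3u$. The $u$-dimensional subspaces meeting $P_i$ in
dimension at least $j_i$ form a Schubert variety of codimension
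$j_i(j_i+2-u)$ in the Grassmannian. Since the $P_i$ are general,
Kleiman's transversality theorem \cite{Kl} gives
\[
\sum_{i=1}^5j_i(j_i+2-u)\leq u(5-u).
\]
For $u=1$, this reads $\sum2j_i\leq4$, so $\sum j_i\leq2$. For $u=2$,
it reads $\sum j_i^2\leq6$, so $\sum j_i\leq5$. For $u=3$, it implies
$\sum2(j_i-1)\leq6$, so $\sum j_i\leq8$. For $u=4$, it reads
$\sum3(j_i-2)\leq4$, so $\sum j_i\leq11$. Thus stable representations
exist, and
\[
\dim M=1-\langle\beta,\beta\rangle=1-(25+45-75)=6.
\]

The elements of $\SI(\beta)_{t\theta}$ are the $SL_5$-invariant
polynomials of degree $t$ in the Pl\"ucker coordinates of each $P_i$.
For a single $P_i$, the polynomials of degree $t$ form the irreducible
$SL_5$-module with highest weight $(t,t,0,0,0)$. Hence, in terms of
Schur functions,
\begin{equation}\label{e.schur}
\dim\SI(\beta)_{t\theta}=\text{the coefficient of }
s_{(2t,2t,2t,2t,2t)}\text{ in }(s_{(t,t)})^5.
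\end{equation}
For $t=1$, conjugating partitions turns this into the coefficient of
$s_{(5,5)}$ in $(s_{(2)})^5$. That coefficient is the difference of
the coefficients of $x^5$ and $x^4$ in $(1+x+x^2)^5$, namely
$51-45=6$.

\noindent (ii) Six sections of an ample line bundle on a projective
variety of dimension six have a common zero. So the base locus $X$ is
nonempty, and $\codim X\leq6$. All inequalities in (\ref{e.codims})
are therefore equalities.

\noindent (iii) The skew diagram $t\nu/t\lambda$ consists of five
rectangles of size $2\times t$, no two of which share a row or a
column. Thus $s_{t\nu/t\lambda}=(s_{(t,t)})^5$, and the first
assertion follows from (\ref{e.schur}). By (\ref{e.numerator}) and
(i), the coefficient of $w$ in $G(w)$ is $6-7=-1$.
\end{proof}

\end{document}
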